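# Short proofs of the hypercommutator theorem and the higher Kiss term theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moorhead proved that in a congruence modular variety the term condition higher commutator equals the hypercommutator, and that his higher Kiss terms complete cubes to members of the relation $\Delta(\theta_1,\dots,\theta_n)$. We give short, mutually independent proofs of both theorems. The first follows from one instance of Gumm's Shifting Principle, the second from one binary commutator inequality. We also recover the application to largest clones.

## 1. Definitions and statements

Throughout, $\mathcal V$ is a congruence modular variety.

**Cubes.** An *$n$-cube* over an algebra $A$ is a map $\gamma:\{0,1\}^n\to A$. Its *top entry* is $\gamma(\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. We write $\gamma=(u,v)_i$ if $u$ and $v$ are the restrictions of $\gamma$ to $x_i=0$ and $x_i=1$. The $(n-1)$-cubes $u,v$ are the *$i$-faces* of $\gamma$. The pairs $(u(x),v(x))$ are its *$i$-edges*, and the one with $x=\mathbf 1$ is the *top* $i$-edge.

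For a set $R$ of $n$-cubes, let $\partial_iR$ be the set of $i$-faces of its members, and put
$$R_i=\{(u,v):(u,v)_i\in R\}.$$
The three *face moves* in direction $i$ send $(u,v)_i$ to $(u,u)_i$, $(v,v)_i$ and $(v,u)_i$.

An *$n$-tolerance* of $A$ is a subalgebra $R\le A^{\{0,1\}^n}$ closed under all face moves. Each $R_i$ is then a tolerance (a reflexive, symmetric, compatible relation) on the algebra $\partial_iR$. If each $R_i$ is also transitive, $R$ is an *$n$-congruence*.

**Commutators.** Let $\boldsymbol\theta=(\theta_1,\dots,\theta_n)$ be congruences of $A$. Let $M(\boldsymbol\theta)$ be the subalgebra generated by the cubes $x\mapsto a_{x_i}$, where $1\le i\le n$ and $(a_0,a_1)\in\theta_i$. It is an $n$-tolerance, since face moves are endomorphisms that send generators to generators. Let $\Delta(\boldsymbol\theta)$ be the least $n$-congruence containing $M(\boldsymbol\theta)$.

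For $\delta\in\operatorname{Con}A$, call $R$ *$(\delta,i)$-central* if, whenever all non-top $i$-edges of a cube in $R$ lie in $\delta$, so does its top $i$-edge.

- The *term condition commutator* $[\boldsymbol\theta]_{TC}$ of Bulatov [B] is the least $\delta$ for which $M(\boldsymbol\theta)$ is $(\delta,n)$-central.
- The *hypercommutator* $[\boldsymbol\theta]_H$ of Moorhead [M21] is the least $\delta$ for which $\Delta(\boldsymbol\theta)$ is $(\delta,n)$-central.

We write $[\alpha,\beta]$ for the usual binary commutator $[\alpha,\beta]_{TC}$.

**Kiss terms.** An *$(\alpha,\beta)$-rectangle* is a tuple $(a,b,c,d)$ with $(a,b),(c,d)\in\alpha$ and $(a,c),(b,d)\in\beta$. A *Kiss term* for $\mathcal V$ is a term $q$ with the following properties in every member of $\mathcal V$.

- **(K1)** $q(x,x,y,y)=y=q(x,y,x,y)$.
- **(K2)** If $\alpha,\beta$ are congruences and $(a,b,c,d)$, $(a,b,c,d')$ are $(\alpha,\beta)$-rectangles, then $q(a,b,c,d)\equiv q(a,b,c,d')$ modulo $[\alpha,\beta]$.

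Given any Kiss term $q$, define terms $q_n$ in the entries of an $n$-cube by
$$q_1(a,b)=a,\qquad q_n\big((u,v)_n\big)=q\big(q_{n-1}(u),\,u(\mathbf 1),\,q_{n-1}(v),\,v(\mathbf 1)\big).$$
Then $q_2=q$, and $q_3,q_4,\dots$ are exactly the higher Kiss terms of [M20, Definition 3.4]. Let $\widehat\gamma$ be the $n$-cube $\gamma$ with its top entry replaced by $q_n(\gamma)$.

**Theorem A.** *For all $A\in\mathcal V$, $n\ge1$ and $\boldsymbol\theta\in(\operatorname{Con}A)^n$, we have $[\boldsymbol\theta]_{TC}=[\boldsymbol\theta]_H$.*

**Theorem B.** *Let $R$ be any $n$-congruence of $A\in\mathcal V$, where $n\geq 1$. If for every $i$ both $i$-faces of $\gamma$ lie in $\partial_iR$, then $\widehat\gamma\in R$.*

*In particular, for $n\ge2$, if for every $i$ both $i$-faces of $\gamma$ lie in $\Delta(\theta_j:j\ne i)$, then $\widehat\gamma\in\Delta(\boldsymbol\theta)$.*

## 2. Previous work and what is new

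Theorem A and the case $R=\Delta(\boldsymbol\theta)$ of Theorem B are due to Moorhead [M20, Theorems 2.6 and 3.5]. They extend the binary theory [FM, G, K] and Opršal's results for Mal'cev varieties [O]. I know of no proofs in this generality other than Moorhead's. Related results outside modular varieties cover constant tuples of congruences in Taylor varieties [M21], and the binary case in varieties with a difference term [KSW].

**Theorem A.** The proof in [M20], building on [M18], shows that centrality in one direction survives transitive closure in a *different* direction. This requires a tree of iterated "shift rotations", with inductions down the tree, along a chain of cubes, and back up the tree.

We instead compose cubes in the *same* direction as the centrality condition. That condition is then just an inclusion $\alpha\cap T\subseteq\beta$ of binary relations on the algebra of faces. A single application of the Shifting Principle gives both closure under composition and independence of direction. There are no rotations, no trees, and no induction on dimension.

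**Theorem B.** The proof in [M20] first establishes a transitivity criterion and a theorem expressing $\Delta$ as a $\Delta$ of lower dimensional $\Delta$'s (Lemma 2.8, Proposition 2.9 and Theorem 2.10 there). It combines these with Kiss's completion theorem for $n=2$.

We keep Moorhead's idea of viewing a cube over $A$ as a smaller cube over $A^2$. Stating the theorem for all $n$-congruences makes those three auxiliary results unnecessary, and we neither use nor reprove them. Our inductive step is one commutator calculation. The induction starts at the trivial case $n=1$, so it also proves Kiss's completion theorem.

**Facts used.** Our proofs import only the following classical results.

1. **Day terms** ([D]; [FM, Theorem 2.2]). A variety is congruence modular if and only if it has terms $m_0,\dots,m_k$ satisfying
$$\begin{gathered}
m_0(x,y,z,w)=x,\qquad m_k(x,y,z,w)=w,\qquad m_e(x,y,y,x)=x\ \text{ for all } e,\\
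m_e(x,x,w,w)=m_{e+1}(x,x,w,w)\ \text{ for even } e<k,\\
m_e(x,y,y,w)=m_{e+1}(x,y,y,w)\ \text{ for odd } e<k.
\end{gathered}$$
2. **The binary commutator** [FM, Chapters 3–4]. In $\mathcal V$ it distributes over joins in each argument, and $[\alpha,\beta]\le\alpha\cap\beta$.
3. **Existence of a Kiss term** [K]. Every congruence modular variety has one. We order its variables as in [M20].

Theorem A uses only Fact 1. For a given Kiss term, Theorem B uses only Fact 2.

## 3. Proof of Theorem A

The following lemma is Gumm's Shifting Principle [G]. We include its standard proof. Its use in Step 2 below is the idea behind the tolerance intersection property of Czédli and Horváth [CH].

**Lemma 1.** *Let $T$ be a tolerance and $\beta\le\alpha$ congruences of $B\in\mathcal V$. If $\alpha\cap T\subseteq\beta$, then $\alpha\cap(T\circ\beta\circ T)\subseteq\beta$.*

*Proof.* Suppose $a\mathrel T b\mathrel\beta c\mathrel T d$ and $a\mathrel\alpha d$. Put $s_e=m_e(a,a,d,d)$ and $t_e=m_e(a,b,c,d)$. Then $s_e\mathrel T t_e$ and
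$$s_e\mathrel\alpha m_e(a,a,a,a)=a=m_e(a,b,b,a)\mathrel\alpha t_e.$$
Hence $s_e\mathrel\beta t_e\mathrel\beta m_e(a,b,b,d)$ for every $e$. Day's identities now give $s_e=s_{e+1}$ for even $e$, and $s_e\mathrel\beta s_{e+1}$ for odd $e$. So $a=s_0\mathrel\beta s_k=d$. ∎

*Proof of Theorem A.* Let $R$ be a $(\delta,i)$-central $n$-tolerance of $A$. On the algebra $B=\partial_iR\in\mathcal V$, consider the tolerance $T=R_i$ and the congruences $\beta\le\alpha$ defined by
$$\begin{aligned}
u\mathrel\alpha v&\iff u(x)\mathrel\delta v(x)\ \text{ for all }x\ne\mathbf 1,\\
u\mathrel\beta v&\iff u(x)\mathrel\delta v(x)\ \text{ for all }x.
\end{aligned}$$
Centrality says exactly that $\alpha\cap T\subseteq\beta$. By Lemma 1,
$$\alpha\cap(T\circ\beta\circ T)\subseteq\beta.\tag{1}$$

**Step 1: $R$ is $(\delta,j)$-central for every $j\ne i$.**

Let $\gamma=(u,v)_i\in R$ have all its non-top $j$-edges in $\delta$. Copy its face $x_j=0$ onto its face $x_j=1$. This face move gives a cube $(u',v')_i\in R$ that agrees with $\gamma$ modulo $\delta$, except possibly at the top. Therefore
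$$v'\mathrel\alpha v\qquad\text{and}\qquad v'\mathrel T u'\mathrel\beta u\mathrel T v.$$
By (1), the pair $(v'(\mathbf 1),v(\mathbf 1))$ lies in $\delta$. This pair is the top $j$-edge of $\gamma$.

**Step 2: the set $R'=\{(u,w)_i:(u,w)\in T\circ T\}$ is a $(\delta,i)$-central $n$-tolerance containing $R$.**

It is central because (1) gives $\alpha\cap(T\circ T)\subseteq\beta$. Since $T\circ T$ is a tolerance on $B$ containing $T$, the set $R'$ is a subalgebra containing $R$ and closed under the face moves in direction $i$. A face move in another direction applies one and the same map to both $i$-faces. That map preserves $T$, and hence preserves $T\circ T$.

**Conclusion.** Suppose $M(\boldsymbol\theta)$ is $(\delta,n)$-central. Starting from it, apply Step 2 in the directions $1,\dots,n,1,\dots,n,\dots$ in turn. Step 1 allows this, and shows that every stage is central in every direction.

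The union of this increasing chain is an $n$-tolerance. It is transitive in each direction, because any two of its cubes lie in a common stage and each direction is used infinitely often. So it contains $\Delta(\boldsymbol\theta)$. Centrality is a condition on individual cubes, so $\Delta(\boldsymbol\theta)$ is $(\delta,n)$-central.

Conversely, if $\Delta(\boldsymbol\theta)$ is $(\delta,n)$-central, so is its subset $M(\boldsymbol\theta)$. The two commutators are thus the least members of the same set of congruences. ∎

## 4. Proof of Theorem B

We induct on $n$, for all algebras in $\mathcal V$ at once. If $n=1$ and $\gamma=(a,b)$, then $a\in\partial_1R$, so $\widehat\gamma=(a,a)\in R$.

Let $n\ge2$ and write $\gamma=(u,v)_n$. Then $\rho=R_n$ is a congruence of $B=\partial_nR\in\mathcal V$, and $u,v\in B$.

Regard each $n$-cube $(s,t)_n$ over $A$ as the $(n-1)$-cube $x\mapsto(s(x),t(x))$ over $A^2$. This does not affect faces, face moves or transitivity in the directions $i<n$. So $R$ becomes an $(n-1)$-congruence of $A^2$, and $\gamma$ still satisfies the hypothesis. Terms act on $A^2$ coordinatewise, so induction gives $(\widehat u,\widehat v)_n\in R$. That is,
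$$\widehat u,\widehat v\in B\qquad\text{and}\qquad\widehat u\mathrel\rho\widehat v.\tag{2}$$

For $e=0,1$, let $\eta_e\in\operatorname{Con}B$ be the kernel of restriction to $x_{n-1}=e$, and put $\alpha_e=\rho\vee\eta_e$. Since $\eta_0\cap\eta_1$ is the equality relation, Fact 2 gives
$$[\alpha_0,\alpha_1]\le\rho\vee[\eta_0,\eta_1]=\rho.\tag{3}$$

By hypothesis, for each $e$ some cube $(s,t)_n\in R$ agrees with $\gamma$ on the face $x_{n-1}=e$. Then $u\mathrel{\eta_e}s\mathrel\rho t\mathrel{\eta_e}v$. Thus $(u,v)\in\alpha_0\cap\alpha_1$. Also $\widehat u\mathrel{\eta_0}u$, since these cubes differ at most at the top. Consequently $(\widehat u,u,\widehat u,v)$ and $(\widehat u,u,\widehat u,u)$ are $(\alpha_0,\alpha_1)$-rectangles in $B$.

Using first (2), then (K2) with (3), and then (K1), we get
$$w:=q(\widehat u,u,\widehat v,v)\ \mathrel\rho\ q(\widehat u,u,\widehat u,v)\ \mathrel\rho\ q(\widehat u,u,\widehat u,u)=u.$$
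So $(u,w)_n\in R$. For $x\ne\mathbf 1$, (K1) gives $w(x)=q(u(x),u(x),v(x),v(x))=v(x)$. By definition, $w(\mathbf 1)=q_n(\gamma)$. Hence $(u,w)_n=\widehat\gamma$, which completes the induction.

The statement about $\Delta=\Delta(\boldsymbol\theta)$ follows from the equality
$$\partial_i\Delta=\Delta(\theta_j:j\ne i)\qquad(n\ge2),\tag{4}$$
which holds in every algebra. To check it, call the right side $E$. The set $\partial_i\Delta=\{u:(u,u)_i\in\Delta\}$ is an $(n-1)$-congruence containing the generators of $E$, so it contains $E$. Conversely, $\{(u,v)_i:u,v\in E\}$ is an $n$-congruence containing the generators of $\Delta$, so $\partial_i\Delta\subseteq E$. ∎

## 5. Applications

Both theorems are now proved. For completeness we derive the applications in [M20, Section 4].

Write $\gamma[b]$ for $\gamma$ with its top entry replaced by $b$, and $\bar a$ for the constant cube with value $a$. Put
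$$\kappa(R)=\{(a,b):\bar a[b]\in R\}.$$
The next lemma is essentially [M21, Theorem 4.10] together with [M20, Lemma 4.1]. We prove it directly.

**Lemma 2.** *Let $R$ be an $n$-congruence of any algebra, containing all constant cubes, and let $\kappa=\kappa(R)$.*

*(a) For $\gamma\in R$, we have $\gamma[b]\in R$ if and only if $\gamma(\mathbf 1)\mathrel\kappa b$.*

*(b) The relation $\kappa$ is the least congruence $\delta$ for which $R$ is $(\delta,n)$-central. In particular, $\kappa(\Delta(\boldsymbol\theta))=[\boldsymbol\theta]_H$.*

*Proof.* (a) Write $\gamma=(u,v)_i$. Since $R_i$ is symmetric and transitive, $(u,v[b])_i\in R$ if and only if $(v,v[b])_i\in R$. So we may replace $\gamma$ by $(v,v)_i\in R$. Doing this for $i=1,\dots,n$ leaves the constant cube with value $\gamma(\mathbf 1)$, for which (a) is the definition of $\kappa$.

(b) The relation $\kappa$ is reflexive and compatible. If $a\mathrel\kappa b$, then (a) applied to $\bar a[b]$ shows that $a\mathrel\kappa c\iff b\mathrel\kappa c$. So $\kappa$ is a congruence.

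Exchanges of faces can bring any vertex to the top. By (a), we may therefore change any entry of a cube within its $\kappa$-class without leaving $R$. Suppose $(u,v)_n\in R$ has its non-top $n$-edges in $\kappa$. Such changes give $(u,u[v(\mathbf 1)])_n\in R$. Applying (a) to $(u,u)_n$ yields $u(\mathbf 1)\mathrel\kappa v(\mathbf 1)$. Thus $R$ is $(\kappa,n)$-central.

Finally, $(\delta,n)$-centrality applied to the cubes $\bar a[b]\in R$ gives $\kappa\subseteq\delta$. ∎

**Corollary 3.** *Let $R$ be an $n$-congruence of $A\in\mathcal V$ containing all constant cubes. Then $\gamma\in R$ if and only if*

1. *for every $i$, both $i$-faces of $\gamma$ lie in $\partial_iR$, and*
2. *$(q_n(\gamma),\gamma(\mathbf 1))\in\kappa(R)$.*

*Proof.* Condition 1 is necessary. When it holds, $\widehat\gamma\in R$ by Theorem B. Since $\gamma=\widehat\gamma[\gamma(\mathbf 1)]$, Lemma 2(a) finishes the proof. ∎

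For $R=\Delta(\boldsymbol\theta)$, the faces are given by (4), and $\kappa(R)=[\boldsymbol\theta]_{TC}$ by Lemma 2(b) and Theorem A. This case is [M20, Proposition 4.2].

**Corollary 4.** *Let $A$ have Day terms $m_0,\dots,m_k$. Let $F$ be a set of nonempty finite tuples of congruences of $A$, closed under taking nonempty subtuples. There is a greatest clone on $A$ that contains $m_0,\dots,m_k$, preserves the congruences occurring in $F$, and gives each tuple in $F$ the same commutator as $A$ does.*

*Proof.* As in [O, M20], let $C$ be the clone of all operations preserving $\Delta_A(\boldsymbol\theta)$ for every $\boldsymbol\theta\in F$. Here subscripts indicate the operations used to compute $\Delta$. The clone $C$ contains the operations of $A$. It preserves the congruences occurring in $F$, since $\Delta_A(\theta)=\theta$ for a single congruence.

Each of $\Delta_A(\boldsymbol\theta)$ and $\Delta_C(\boldsymbol\theta)$ is an $n$-congruence for both sets of operations, so they coincide by minimality. By Lemma 2(b) and Theorem A, the commutators coincide too. Thus $C$ has the required properties.

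Let $D$ be any clone with these properties. We show that $\Delta_D(\boldsymbol\theta)=\Delta_A(\boldsymbol\theta)$ for $\boldsymbol\theta\in F$, by induction on the length $n$. The case $n=1$ is clear.

For $n\ge2$, both relations are $n$-congruences of the algebra $(A;m_0,\dots,m_k)$, which generates a modular variety. They have the same faces by (4) and induction. They have the same $\kappa$ because the commutators agree. Corollary 3, applied with one Kiss term for that variety, shows that they are equal. Hence $D$ preserves every $\Delta_A(\boldsymbol\theta)$ with $\boldsymbol\theta\in F$, and $D\subseteq C$. ∎

Taking $F$ to be the nonempty subtuples of one tuple gives [M20, Theorem 4.4]. Taking all tuples gives [M20, Corollary 4.5]: there is a largest clone with the given Day terms, congruences and higher commutators. In that case $C$ has no additional congruences, because it contains the operations of $A$.

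## References

[B] A. Bulatov, *On the number of finite Mal'tsev algebras*, Contributions to General Algebra 13 (2001), 41–54.

[CH] G. Czédli and E. K. Horváth, *Congruence distributivity and modularity permit tolerances*, Acta Univ. Palacki. Olomuc. Fac. Rerum Natur. Math. 41 (2002), 39–42.

[D] A. Day, *A characterization of modularity for congruence lattices of algebras*, Canad. Math. Bull. 12 (1969), 167–173.

[FM] R. Freese and R. McKenzie, *Commutator Theory for Congruence Modular Varieties*, London Math. Soc. Lecture Note Series 125, 1987.

[G] H. P. Gumm, *Geometrical methods in congruence modular algebras*, Mem. Amer. Math. Soc. 45 (1983), no. 286.

[K] E. W. Kiss, *Three remarks on the modular commutator*, Algebra Universalis 29 (1992), 455–476.

[KSW] K. A. Kearnes, Á. Szendrei and R. Willard, *Characterizing the commutator in varieties with a difference term*, arXiv:2112.00715.

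[M18] A. Moorhead, *Higher commutator theory for congruence modular varieties*, J. Algebra 513 (2018), 133–158; arXiv:1610.07087.

[M20] A. Moorhead, *Higher Kiss terms*, arXiv:2006.06845.

[M21] A. Moorhead, *Supernilpotent Taylor algebras are nilpotent*, Trans. Amer. Math. Soc. 374 (2021), 1229–1276; arXiv:1906.09163.

[O] J. Opršal, *A relational description of higher commutators in Mal'cev varieties*, Algebra Universalis 76 (2016), 367–383; arXiv:1412.5776.
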